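\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
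\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\pagestyle{plain}

\title{Weyl modules and arc spaces of varieties of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over $\CC$ the arc scheme of every Buchsbaum--Eisenbud variety of complexes is reduced and normal, and we express its equivariant Hilbert series through $q$-Whittaker polynomials. The same results hold for circular complexes of period at least three. In period two, which includes the conormal varieties of determinantal varieties, we show that the nilradical is the differential ideal generated by the Liouville form, and that the reduced arc scheme is again normal. As applications, we determine the torsion in the K\"ahler differentials of these varieties, and we decide which components of the module varieties of a gentle algebra without loops have reduced arc schemes.
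\end{abstract}

\maketitle

\section{Introduction}

\subsection{Varieties of complexes}
We work over $\CC$. Fix an integer $\ell\geq 2$, and let the index $i$ run over $\ZZ/\ell\ZZ$. Let $\bn=(n_i)$ and $\br=(r_i)$ be tuples of nonnegative integers with
\begin{equation}\label{eq:ranks}
r_{i-1}+r_i\leq n_i\qquad\text{for all } i,
\end{equation}
and put $V_i=\CC^{n_i}$. The variety of circular complexes of period $\ell$ is
$$
\cC=\cC(\bn,\br)=\Big\{(X_i)\in\bigoplus_i\Hom(V_i,V_{i+1})\ \Big|\ X_{i+1}X_i=0,\ \rank X_i\leq r_i\Big\}.
$$
The group $G=\prod_i GL(V_i)$ acts on it with a dense orbit, and every orbit closure of complexes has this form. The varieties of ordinary finite complexes, introduced by Buchsbaum and Eisenbud \cite{BE}, are the case $\ell\geq 3$, $n_0=0$. When only one $r_i$ is nonzero, $\cC$ is a determinantal variety. The basic result on finite complexes is the following.

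\begin{thm}[\cite{Ke,DS}]\label{thm:classical}
If $n_0=0$, then $\cC$ is normal, and its ideal is generated by the entries of the products $X_{i+1}X_i$ and the minors of size $r_i+1$ of the matrices $X_i$.
\end{thm}

Kempf \cite{Ke} studied $\cC$ as the image of a homogeneous vector bundle. De Concini and Strickland \cite{DS} constructed a basis of $\CC[\cC]$ consisting of standard products of minors. The analogous results in period two are due to Strickland \cite{St}; see also \cite{MT}.

\subsection{Arc spaces}
For an affine variety $Y$, the arc scheme $J_\infty(Y)$ is obtained by substituting a power series for each coordinate and setting all coefficients of the equations of $Y$ equal to zero. It is irreducible by a theorem of Kolchin \cite{Ko}. Whether it is reduced is the question of whether the equations of $Y$ generate a prime differential ideal, and this has been answered for few classes of singular varieties.

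Musta\c{t}\u{a} \cite{Mu} proved reducedness for local complete intersections with rational singularities. Linshaw and Song \cite{LS} proved it for determinantal varieties, in any characteristic, by straightening derivatives of minors. On the other hand, arc schemes of cones over flag varieties \cite{FM} and of toric varieties \cite{DFMM} are in general not reduced. So neither rational singularities nor a standard monomial basis for $\CC[Y]$ decides the question.

Here we answer it for all the varieties $\cC(\bn,\br)$. To our knowledge, reducedness was previously available only in the cases covered by \cite{Mu} and \cite{LS}, and for products of these.

\subsection{Arc spaces of varieties of complexes}
Let $X_i^{(k)}$, for $k\geq0$, be $n_{i+1}\times n_i$ matrices of indeterminates, let $S$ be the polynomial ring on all their entries, and write
$$X_i(z)=\sum_{k\geq0}X_i^{(k)}z^k.$$
Let $I\subset S$ be the ideal generated by the coefficients of the entries of $X_{i+1}(z)X_i(z)$ and of the minors of size $r_i+1$ of $X_i(z)$. When $\ell=2$ we also need the series
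\begin{equation}\label{eq:theta}
\theta(z)=\tr\Big(X_1(z)\,\frac{d}{dz}X_0(z)\Big)=\sum_{k\geq0}\theta_kz^k,
\end{equation}
which is the value of the Liouville form $\tr(X_1\,dX_0)$ on an arc. Set
$$
I^+=\begin{cases} I,&\ell\geq3,\\ I+(\theta_0,\theta_1,\dots),&\ell=2,\end{cases}
\qquad\qquad A=S/I^+.
$$

\begin{thm}\label{thm:main}
For all $\ell\geq2$ and all $\bn,\br$ satisfying \eqref{eq:ranks}, the ring $A$ is a normal domain, and $\CC[J_\infty(\cC)]=S/I$.
\begin{enumerate}
\item If $\ell\geq3$, or if $\ell=2$ and $r_0r_1=0$, then $J_\infty(\cC)$ is integral and normal. In particular, this holds for every variety of finite complexes.
\item If $\ell=2$ and $r_0r_1>0$, then $J_\infty(\cC)$ is not reduced. Its nilradical is generated by $\theta_0,\theta_1,\dots$, and the reduced scheme is normal.
\end{enumerate}
\end{thm}

The proof also gives the character of $A$. The ring $S$ is graded by the multidegree $\bd=(d_i)$ in the matrices $X_i$, and by the \emph{order}, for which the entries of $X_i^{(k)}$ have order $k$. A \emph{shape} of multidegree $\bd$ is a tuple $\lambda=(\lambda^i)$ of partitions with $|\lambda^i|=d_i$. It is \emph{admissible} if each $\lambda^i$ has at most $r_i$ rows. For such a shape, let
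\begin{equation}\label{eq:weight}
[\lambda]_i=(\lambda^{i-1}_1,\dots,\lambda^{i-1}_{r_{i-1}},0,\dots,0,-\lambda^i_{r_i},\dots,-\lambda^i_1)\in\ZZ^{n_i},
\end{equation}
so that $[\lambda]=([\lambda]_i)$ is a dominant weight of $G$. We also put
$$
(q)_\lambda=\prod_i\prod_{l\geq1}\ \prod_{s=1}^{\lambda^i_l-\lambda^i_{l+1}}(1-q^s).
$$
For a dominant weight $\mu$ of $GL_n$, let $P_\mu(x;q)$ be the graded character of the local Weyl module with highest weight $\mu$. This is the $q$-Whittaker polynomial, that is, the Macdonald polynomial at $t=0$ \cite{CL,Sa}.

\begin{thm}\label{thm:character}
Let $A_\bd^*$ be the graded dual of the part of $A$ of multidegree $\bd$. Its character, with $q$ recording the order and $x_i$ the torus of $GL(V_i)$, is
$$
\ch A^*_\bd=\sum_{\lambda}\frac1{(q)_\lambda}\prod_iP_{[\lambda]_i}(x_i;q).
$$
The sum is over the admissible shapes of multidegree $\bd$.
\end{thm}

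We evaluate a linear functional on $A$ on products of minors, with each minor placed at its own point $z_c$. The first nonzero evaluation lies in a lattice $L_\lambda$ over the polynomial ring in these points. By a theorem of Chari and Loktev \cite{CL}, this lattice is free, so membership in it can be tested in codimension one. Consequently only products of two minors have to be straightened. The resulting statement is Lemma \ref{lem:key}, whose proof occupies Section \ref{sec:proofkey}.

Filtering by the shape of a product of minors is the method of \cite{DS}, and of \cite{LS} for arcs. Describing the dual of an arc algebra by successive evaluations goes back to Feigin and Stoyanovsky \cite{FS}. The connection with Weyl modules was established for flag varieties in \cite{FM}, and for a single generic matrix by Feigin, Khoroshkin and Makedonskyi \cite{FKM}.

\subsection{Applications}
Torsion $1$-forms give nilpotent functions on the arc scheme \cite{Se}. Theorem \ref{thm:main} therefore has a consequence for $\cC$ itself.

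\begin{cor}\label{cor:kahler}
The module of K\"ahler differentials of $\CC[\cC]$ is torsion-free, unless $\ell=2$ and $r_0r_1>0$. In that case its torsion submodule is nonzero and is generated by $\tr(X_1\,dX_0)$.
\end{cor}

Next, let $Q$ be a finite quiver, and let $\mathcal R$ be a set of paths $ba$ of length two with $a\neq b$. Suppose that each arrow is the first arrow of at most one path in $\mathcal R$, and the second arrow of at most one. Every gentle algebra without loops has the form $\CC Q/(\mathcal R)$ for such a pair.

\begin{cor}\label{cor:gentle}
Let $Y$ be an irreducible component, with its reduced structure, of a variety of representations of $\CC Q/(\mathcal R)$. Then $J_\infty(Y)$ is nonreduced if and only if there are arrows $a,b$ with $ab,ba\in\mathcal R$ which both act nontrivially at a general point of $Y$.
\end{cor}

Our arguments use characteristic zero. They also need $\ell\geq2$: we make no claim about period one, that is, about square-zero matrices.

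\section{Products of minors}\label{sec:minors}

Let $\fg=\bigoplus_i\fgl(V_i)=\fn_-\oplus\fh\oplus\fn_+$ be the decomposition into lower triangular, diagonal and upper triangular matrices, and let $\fg[t]=\fg\otimes\CC[t]$. For $\xi=(\xi_i)\in\fg$ and $k\geq0$, define a derivation $\delta_{\xi,k}$ of $S$ by
$$
\delta_{\xi,k}X_i(z)=z^k\big(\xi_{i+1}X_i(z)-X_i(z)\xi_i\big).
$$
These derivations come from the action of the connected group $J_\infty(G)$.

The components of $S$ of fixed multidegree and order are finite-dimensional. Let $S^*$ be the direct sum of their duals. It is a $\fg[t]$-module, with $(\xi t^k)\varphi=\varphi\circ\delta_{\xi,k}$. We identify $A^*$ with the annihilator of $I^+$ in $S^*$.

\subsection{Evaluations}
Let $\lambda$ be a shape of multidegree $\bd$. A column $c$ of the Young diagram of $\lambda^i$ is called a column of $\lambda$ of \emph{type} $i$. If it has length $a$, we set
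$$
E_c=\Hom(\Lambda^aV_i,\Lambda^aV_{i+1})=\Lambda^aV_{i+1}\otimes\Lambda^aV_i^*,\qquad M_c(z)=\Lambda^aX_i(z).
$$
The entries of $M_c(z)$ are the minors of size $a$ of $X_i(z)$. Since $i\neq i+1$, the $\fg$-module $E_c$ is irreducible or zero.

Choose one variable $z_c$ for each column, and let $B_\lambda$ be the polynomial ring on these variables. Put
$$
E_\lambda=\bigotimes_cE_c,\qquad M_\lambda=\bigotimes_cM_c(z_c).
$$
Thus $M_\lambda$ is a power series in the $z_c$ with coefficients in $E_\lambda\otimes S_\bd$. Applying a functional to the coefficients gives a map
$$
\ev_\lambda:S_\bd^*\to E_\lambda\otimes B_\lambda,\qquad \varphi\mapsto\varphi(M_\lambda).
$$
It takes order to polynomial degree.

Let $\xi t^k$ act on $E_\lambda\otimes B_\lambda$ by $\sum_cz_c^k\,\xi^{(c)}$, where $\xi^{(c)}$ is the action of $\xi$ on the factor $E_c$. Then $\ev_\lambda$ is a homomorphism of $\fg[t]$-modules. Let $\fS_\lambda$ be the group of permutations of the columns that preserve type and length. It permutes the factors $E_c$ and the variables $z_c$ simultaneously, and it commutes with $\fg[t]$. As $S$ is commutative, the image of $\ev_\lambda$ is fixed pointwise by $\fS_\lambda$. A superscript $\fS$ will denote $\fS_\lambda$-invariants.

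\subsection{Ordering}
For shapes of the same multidegree, write $\mu\trianglelefteq\lambda$ if $\lambda^i$ dominates $\mu^i$ for every $i$. Fix a total order $\prec$ that refines this partial order. Moving boxes from a column to a column of the same type that is at least as long makes a shape smaller.

In the largest shape all columns have length one. The coefficients of $M_\lambda$ then span $S_\bd$, so $\ev_\lambda$ is injective for this shape. If $\lambda$ is not admissible, the coefficients of $M_\lambda$ lie in $I$, so $\ev_\lambda$ vanishes on $A^*_\bd$.

\subsection{Lattices}
We write $e_1,e_2,\dots$ for the standard basis of any of the spaces $V_i$. Let $\lambda$ be admissible. For a column $c$ of type $i$ and length $a$, the highest weight vector of $E_c$ is
$$
v_c=(e_1\wedge\dots\wedge e_a)\otimes(e^*_{n_i}\wedge\dots\wedge e^*_{n_i+1-a}).
$$
The vector $v_\lambda=\bigotimes_cv_c$ has weight $[\lambda]$ and is fixed by $\fS_\lambda$.

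\begin{defn}
$L_\lambda$ is the $B_\lambda$-submodule of $E_\lambda\otimes B_\lambda$ generated by $U(\fg[t])v_\lambda$.
\end{defn}

Recall that the local Weyl module $W(\mu)$ of $\fsl_n[t]$ is generated by a vector $w$ of weight $\mu$, with the relations
$$\fn_+[t]w=0,\qquad t\fh[t]w=0,\qquad f_\alpha^{\langle\mu,\alpha^\vee\rangle+1}w=0\quad(\alpha\text{ simple}),$$
where $\fn_+$ and $\fh$ refer to $\fsl_n$. For $\mu=\sum_am_a\omega_a$, the theorem of Chari and Loktev \cite{CL} states that
\begin{equation}\label{eq:CL}
\dim W(\mu)=\prod_a\binom na^{m_a}.
\end{equation}
If $\mu$ is a weight of $GL_n$, we let the center of $GL_n$ act on $W(\mu)$ through $\mu$. The next two lemmas are proved in Sections \ref{sec:lattices} and \ref{sec:proofkey}.

\begin{lemma}\label{lem:free}
$L_\lambda$ is a free $B_\lambda$-module of rank $\dim E_\lambda$, and $L_\lambda^\fS$ is a free $B_\lambda^\fS$-module of the same rank. Moreover $L_\lambda^\fS=U(\fg[t])v_\lambda$, and
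$$
\ch L_\lambda^\fS=\frac1{(q)_\lambda}\prod_iP_{[\lambda]_i}(x_i;q).
$$
\end{lemma}

\begin{lemma}\label{lem:key}
Let $\lambda$ be an admissible shape of multidegree $\bd$, and let $\varphi\in A^*_\bd$. If $\ev_\mu\varphi=0$ for all $\mu\prec\lambda$, then $\ev_\lambda\varphi\in L_\lambda^\fS$.
\end{lemma}

\section{A filtration by Weyl modules}\label{sec:filtration}

\subsection{A ring homomorphism}
For $1\leq l\leq r_i$, let $y_{i,l}(z)=\sum_ky_{i,l}^{(k)}z^k$ be a series of indeterminates, and let $\CC[y]$ be the polynomial ring on all the $y_{i,l}^{(k)}$. Define maps from $V_i$ to $V_{i+1}$ by
$$
D_i(z)=\sum_{l=1}^{r_i}y_{i,l}(z)\ e_l\otimes e^*_{n_i+1-l}.
$$
By \eqref{eq:ranks}, $D_{i+1}(w)D_i(z)=0$ for independent $z$ and $w$. The constant tuples of this form make up a linear subspace $D\subset\cC$, and $\CC[y]=\CC[J_\infty(D)]$.

Let $\res:S\to\CC[y]$ be the restriction $X_i(z)\mapsto D_i(z)$. If $(g_i(z))$ is the universal arc in $G$, we also have the homomorphism
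$$
\rho:S\to\CC[J_\infty(G)]\otimes\CC[y],\qquad X_i(z)\mapsto g_{i+1}(z)D_i(z)g_i(z)^{-1}.
$$
Its target is a domain. Its kernel is homogeneous, is stable under the derivations $\delta_{\xi,k}$, and is contained in the kernel of $\res$.

Clearly $\rho(I)=0$. Suppose that $\ell=2$, and denote $d/dz$ by a prime. Modulo $I$ we have $X_1X_0'=-X_1'X_0$, and hence
\begin{equation}\label{eq:squarezero}
(X_1X_0')^2=-X_1'X_0X_1X_0'=0.
\end{equation}
A square-zero matrix over a domain has trace zero. So the $\theta_k$ lie in every prime ideal containing $I$. In all cases, therefore,
\begin{equation}\label{eq:inclusions}
I\subset I^+\subset\sqrt I\subset\ker\rho.
\end{equation}
Let $\cN\subset A^*$ be the annihilator of $\ker\rho$. It is a $\fg[t]$-submodule of $S^*$.

\subsection{Contents}
The \emph{content} of a monomial in $\CC[y]$ is the array $\alpha=(\alpha^i_l)$ of its degrees in the series $y_{i,l}$. Sorting each $\alpha^i$ into decreasing order gives an admissible shape, which we call the shape of $\alpha$.

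A monomial in $\res M_\mu$ arises from a choice of a subset $J_c\subset\{1,\dots,r_i\}$ for each column $c$ of type $i$, with $|J_c|$ equal to the length of $c$. The entry $\alpha^i_l$ counts those subsets which contain $l$. Any $s$ entries of $\alpha^i$ therefore have sum at most
$$\sum_{c\text{ of type }i}\min(s,|J_c|)=\mu^i_1+\dots+\mu^i_s.$$
If $\alpha=\mu$, equality holds for the first $s$ entries for all $s$, and this forces every $J_c$ to be an initial segment. We record this as follows.

\begin{lemma}\label{lem:triangular}
Every content occurring in $\res M_\mu$ has shape $\trianglelefteq\mu$. If $\mu$ is admissible, the part of content $\mu$ is
$$
\prod_{i,l}\ \prod_{s=1}^{\mu^i_l}y_{i,l}(z_{i,s})\cdot v_\mu,
$$
where $z_{i,s}$ is the variable of the $s$-th column of $\mu^i$.
\end{lemma}

For an admissible $\lambda$, let $\varphi_\lambda(f)$ be the coefficient of $\prod_{i,l}(y^{(0)}_{i,l})^{\lambda^i_l}$ in $\res f$. Then $\varphi_\lambda\in\cN$. By Lemma \ref{lem:triangular} and equivariance, for every $u\in U(\fg[t])$ we have
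\begin{equation}\label{eq:leading}
\ev_\lambda(u\varphi_\lambda)=uv_\lambda,\qquad\ev_\mu(u\varphi_\lambda)=0\quad\text{for }\mu\prec\lambda.
\end{equation}

\begin{thm}\label{thm:prime}
We have $I^+=\ker\rho$, so $A$ is a domain. The $\fg[t]$-module $A_\bd^*$ has a filtration whose successive quotients are the modules $L_\lambda^\fS$, one for each admissible shape $\lambda$ of multidegree $\bd$.
\end{thm}

\begin{proof}
Let $\varphi\in A_\bd^*$ be nonzero. Evaluation at the largest shape is injective, so there is a least $\lambda$ with $\ev_\lambda\varphi\neq0$, and this $\lambda$ is admissible. By Lemmas \ref{lem:key} and \ref{lem:free}, $\ev_\lambda\varphi=uv_\lambda$ for some $u\in U(\fg[t])$. By \eqref{eq:leading}, the functional $\varphi-u\varphi_\lambda\in A^*_\bd$ is killed by $\ev_\mu$ for all $\mu\preceq\lambda$. There are finitely many shapes, so repeating this step shows that $\varphi\in\cN$. Hence $A^*=\cN$, and $I^+=\ker\rho$.

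Filter $A^*_\bd$ by the submodules $\bigcap_{\mu\prec\lambda}\ker\ev_\mu$. The quotient at the step $\lambda$ is the image of this submodule under $\ev_\lambda$. It is zero if $\lambda$ is not admissible. Otherwise it equals $L_\lambda^\fS$, by Lemmas \ref{lem:free} and \ref{lem:key} and \eqref{eq:leading}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:character}]
Combine Theorem \ref{thm:prime} with the character in Lemma \ref{lem:free}.
\end{proof}

\begin{example}
Take $\ell=2$, $\bn=(2,2)$, $\br=(1,1)$ and $\bd=(1,1)$. Theorem \ref{thm:character} gives the Hilbert series $(3+q)^2/(1-q)^2$. This equals
$$\frac{16}{(1-q)^2}-\frac7{1-q}-\frac q{1-q}.$$
The second term accounts for the seven linearly independent entries of $X_1X_0$ and $X_0X_1$, and the third for $\theta(z)$.
\end{example}

\section{Normality and applications}\label{sec:normal}

\subsection{A smooth model}
Let $Z$ be the variety of pairs $((U_i),(X_i))$, where $U_i\subset V_i$ is a subspace of dimension $r_{i-1}$ and $X_i\in\Hom(V_i/U_i,U_{i+1})$. This is a homogeneous vector bundle over a product of Grassmannians, as in \cite{Ke}. The jet schemes $J_m(Z)$ are smooth and irreducible, so
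$$
\widetilde A=\bigcup_m\Gamma(J_m(Z),\mathcal O)
$$
is a normal domain. It is graded by multidegree and order, and $J_\infty(G)$ acts on it locally finitely.

We regard $D$ as a subvariety of $Z$ by taking $U_i=\langle e_1,\dots,e_{r_{i-1}}\rangle$. Then $\res$, $\rho$, $\delta_{\xi,k}$ and $\varphi_\lambda$ are defined on $\widetilde A$, compatibly with the natural map $S\to\widetilde A$.

\begin{lemma}\label{lem:dense}
Let $N_-\subset G$ be the connected subgroup with Lie algebra $\fn_-$. The action map $J_m(N_-)\times J_m(D)\to J_m(Z)$ is dominant for every $m$.
\end{lemma}

\begin{proof}
Let $p\in D$ be the point with all coordinates equal to $1$. Its $G$-orbit in $Z$ is the open set on which every $X_i$ has rank $r_i$. There the subspaces $U_i$ are determined by the maps, so we may compute with the maps alone. It suffices to show that $N_-\times D\to Z$ is smooth at $(1,p)$, that is,
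$$\fg\cdot p\subset\fn_-\cdot p+D.$$

We have $\fh\cdot p\subset D$. Let $E_{uv}\in\fgl(V_i)$ be a matrix unit with $u<v$. It kills $p$ unless $v\leq r_{i-1}$ or $u>n_i-r_i$, and by \eqref{eq:ranks} these two cases exclude each other.

In the first case, put $u'=n_{i-1}+1-u$ and $v'=n_{i-1}+1-v$. The only nonzero component of $E_{uv}\cdot p$ is $e_u\otimes e_{v'}^*\in\Hom(V_{i-1},V_i)$. So $E_{uv}\cdot p=-E_{u'v'}\cdot p$, with $E_{u'v'}\in\fgl(V_{i-1})$. In the second case, put $u'=n_i+1-u$ and $v'=n_i+1-v$. Then similarly $E_{uv}\cdot p=-E_{u'v'}\cdot p$, with $E_{u'v'}\in\fgl(V_{i+1})$. In both cases $u'>v'$, so $E_{u'v'}\in\fn_-$.
\end{proof}

In particular $\rho$ is injective on $\widetilde A$. By Theorem \ref{thm:prime}, $A$ is thus a subring of $\widetilde A$.

\subsection{A universal property}
Let $\lambda$ be admissible. Let $R_\lambda$ be the ring of polynomials in variables $t_{i,l,s}$, $1\leq s\leq\lambda^i_l$, which are symmetric in $s$ for each pair $(i,l)$. It is generated by the power sums $p_k^{i,l}=\sum_st_{i,l,s}^k$. Define a surjective homomorphism $\chi_\lambda:U(\fh[t])\to R_\lambda$ as follows. For $1\leq l\leq r_i$, it sends
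\begin{itemize}
\item $E_{ll}t^k\in\fgl(V_{i+1})[t]$ to $p_k^{i,l}$;
\item $E_{l'l'}t^k\in\fgl(V_i)[t]$, where $l'=n_i+1-l$, to $-p_k^{i,l}$.
\end{itemize}
The remaining elements $E_{uu}t^k$ are sent to zero.

Evaluation on $\prod y_{i,l}(t_{i,l,s})$ identifies $R_\lambda$ with the graded dual of the part of $\CC[y]$ of content $\lambda$. Under this identification $\fh[t]$ acts through $\chi_\lambda$, and $\varphi_\lambda$ is the pullback of $1$. Hence $\ker\chi_\lambda$ kills $\varphi_\lambda$, and $U(\fh[t])\varphi_\lambda$ consists of the pullbacks of all functionals of content $\lambda$. The following lemma is proved in Section \ref{sec:lattices}.

\begin{lemma}\label{lem:universal}
Let $w$ be a vector in a finite-dimensional $\fg[t]$-module, and suppose that $\fn_+[t]w=0$ and $(\ker\chi_\lambda)w=0$. Then $uv_\lambda\mapsto uw$, for $u\in U(\fg[t])$, is a well-defined map on $L_\lambda^\fS$.
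\end{lemma}

\begin{thm}\label{thm:normal}
$A=\widetilde A$. In particular, $A$ is normal.
\end{thm}

\begin{proof}
Let $f\in\widetilde A$ be nonzero and homogeneous, and let $M$ be the finite-dimensional span of its $J_\infty(G)$-translates. By Lemma \ref{lem:dense}, $\res M\neq0$. Let $\lambda=\sh(f)$ be the largest shape of a content occurring in $\res M$. We show by induction on $\lambda$ that $f\in A$.

First we claim that no weight of $M^*$ lies strictly above $[\lambda]$ in the order defined by the positive roots. Otherwise, choose a maximal such weight $\nu$, which is then dominant. Take a nonzero $f'\in M$ with $\delta_{h,0}f'=\nu(h)f'$ for all $h\in\fh$. The derivations $\delta_{\xi,k}$ for root vectors $\xi\in\fn_-$ raise this eigenvalue, so they kill $f'$. Thus $f'$ is $J_\infty(N_-)$-invariant, and $\res f'\neq0$ by Lemma \ref{lem:dense}. A content $\alpha$ occurring in $\res f'$ satisfies $[\alpha]=\nu$, in the notation \eqref{eq:weight}. Since $\nu$ is dominant, $\alpha$ is a shape. Comparing partial sums of the first $r_i$ entries of $[\alpha]_{i+1}$ and $[\lambda]_{i+1}$ gives $\lambda\trianglelefteq\alpha$. As $\alpha\neq\lambda$, this contradicts the choice of $\lambda$.

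By the claim, the restriction of $\varphi_\lambda$ to $M$ is killed by $\fn_+[t]$. Lemma \ref{lem:universal} shows that
$$uv_\lambda\mapsto(u\varphi_\lambda)(f)$$
is a well-defined homogeneous linear form on $L_\lambda^\fS$. Extend it to a homogeneous linear form on $E_\lambda\otimes B_\lambda$, and apply the extension to $M_\lambda$. We obtain a linear combination $f_0\in A$ of coefficients of $M_\lambda$, of the same multidegree and order as $f$. By \eqref{eq:leading},
$$(u\varphi_\lambda)(f-f_0)=0\qquad\text{for all }u\in U(\fg[t]).$$

Thus the content $\lambda$ occurs in the restriction of no translate of $f-f_0$. For each $i$, the permutations of the coordinates $y_{i,l}$ are induced by elements of $G$, so the same is true of every content of shape $\lambda$. The span of the coefficients of $M_\lambda$ is $J_\infty(G)$-stable, so by Lemma \ref{lem:triangular} the translates of $f_0$ contribute no shape larger than $\lambda$. Hence either $f=f_0$ or $\sh(f-f_0)\prec\lambda$, and the induction is complete.
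\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:prime} and \ref{thm:normal}, $A$ is a normal domain. Its part of order zero is a domain, so the products and minors defining $\cC$ generate a prime ideal. Hence $\CC[J_\infty(\cC)]=S/I$. By \eqref{eq:inclusions} and Theorem \ref{thm:prime}, $\sqrt I=I^+$. If $\ell=2$ and $r_0r_1=0$, one of the two matrices vanishes modulo $I$, so $I^+=I$. This proves (1).

For (2), it remains to check that $\theta_0\notin I$. The minors among the generators of $I$ now have size at least two. So the part of $I$ of multidegree $(1,1)$ and order $1$ is spanned by the entries of
$$X_1^{(0)}X_0^{(1)}+X_1^{(1)}X_0^{(0)}\qquad\text{and}\qquad X_0^{(0)}X_1^{(1)}+X_0^{(1)}X_1^{(0)}.$$
These are unchanged when the superscripts $(0)$ and $(1)$ are exchanged, whereas $\theta_0=\tr(X_1^{(0)}X_0^{(1)})$ is not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kahler}]
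The assignment $dX_i\mapsto X_i^{(1)}$ identifies the module of differentials with the part of $S/I$ of order $1$. The part of $A$ of order $1$ is torsion-free over $\CC[\cC]$, because $A$ is a domain. The two agree unless $\ell=2$ and $r_0r_1>0$. In that case the second is the quotient of the first by $\CC[\cC]\theta_0\neq0$. The element $\theta_0$ is torsion, since it is nilpotent and the arc scheme of the smooth locus of $\cC$ is reduced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gentle}]
Join the arrow $a$ to the arrow $b$ whenever $ba\in\mathcal R$. This divides the arrows into chains and cycles, and each cycle has length at least two. Different chains and cycles involve disjoint sets of matrix entries. So $Y$ is a product of varieties $\cC(\bn,\br)$, and the $r_i$ are the ranks of the arrows at a general point. The functor $J_\infty$ commutes with products, and a tensor product of domains over $\CC$ is a domain. Now apply Theorem \ref{thm:main}.
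\end{proof}

\section{Some properties of the lattices}\label{sec:lattices}

Throughout this section $\lambda$ is admissible, and we omit it from $B_\lambda$, $E_\lambda$, $L_\lambda$ and $v_\lambda$.

\subsection{Two exterior powers}
Let $V=\CC^n$ and $n\geq\alpha\geq\beta\geq0$. As an $\fsl_n$-module,
\begin{equation}\label{eq:Y}
\Lambda^\alpha V\otimes\Lambda^\beta V=\bigoplus_{j=0}^{\min(\beta,n-\alpha)}Y_j,
\end{equation}
where $Y_j$ is irreducible of highest weight $\omega_{\alpha+j}+\omega_{\beta-j}$. Since $\Lambda^bV^*\cong\Lambda^{n-b}V$, this numbers the summands of any tensor product of two exterior powers of $V$ or $V^*$. The numbering is preserved by duality.

\begin{lemma}\label{lem:steps}
Let $F_0=Y_0$, and let $F_{j+1}$ be spanned by $F_j$ and the vectors $(\xi\otimes1)u$ with $\xi\in\fsl_n$, $u\in F_j$. Then $F_j=Y_0\oplus\dots\oplus Y_j$ for every index $j$ in \eqref{eq:Y}.
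\end{lemma}

\begin{proof}
Each $F_j$ is a submodule. If $Y_{j'}$ occurs in $\fsl_n\otimes Y_j$, the difference of the two highest weights is zero or a root, and so $|j-j'|\leq1$. Hence $F_j\subset Y_0\oplus\dots\oplus Y_j$. The tensor product is irreducible under $\fsl_n\oplus\fsl_n$, so the $F_j$ increase strictly until they fill it. The summands $Y_j$ are pairwise nonisomorphic, and equality follows.
\end{proof}

The spaces $F_j$ do not change if $\xi\otimes1$ is replaced by $1\otimes\xi$.

\subsection{Localization}
Let $c,c'$ be distinct columns. The $\fg$-module $E_c\otimes E_{c'}$ is a tensor product over $i$ of $\fgl(V_i)$-modules of the form \eqref{eq:Y}, in which one or both factors may be trivial. Therefore
$$
E_c\otimes E_{c'}=\bigoplus_{\mathbf j}Y_{\mathbf j},\qquad Y_{\mathbf j}=\bigotimes_iY_{j_i}.
$$
Put $|\mathbf j|=\sum_ij_i$. The index $j_i$ can be nonzero only if both $E_c$ and $E_{c'}$ involve $V_i$. By the $(c,c',\mathbf j)$-\emph{component} of an element of $E\otimes B$ we mean its image under the projection of $E_c\otimes E_{c'}$ onto $Y_{\mathbf j}$.

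\begin{lemma}\label{lem:local}
Let $\mathfrak p\subset B$ be a prime ideal of height at most one.
\begin{enumerate}
\item If $\mathfrak p$ contains no difference $z_c-z_{c'}$ with $c\neq c'$, then $L_{\mathfrak p}=E\otimes B_{\mathfrak p}$.
\item If $\mathfrak p=(z_c-z_{c'})$, then for every $\mathbf j$, the module $L_{\mathfrak p}$ contains
$$(z_c-z_{c'})^{|\mathbf j|}\ Y_{\mathbf j}\otimes\bigotimes_{c''\neq c,c'}E_{c''}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\fg$ and $h\in B_{\mathfrak p}[t]$, the operator $\sum_{c''}h(z_{c''})\xi^{(c'')}$ preserves $L_{\mathfrak p}$. In case (1), Lagrange interpolation gives each $\xi^{(c)}$ separately, and the claim follows from the irreducibility of the $E_c$. In case (2), all the other differences are units in $B_{\mathfrak p}$. Interpolation then gives the operators
$$
\xi^{(c'')}\quad(c''\neq c,c'),\qquad\xi^{(c)}+\xi^{(c')},\qquad(z_c-z_{c'})\,\xi^{(c)}.
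$$
Apply them to $v$, and use Lemma \ref{lem:steps} for each summand $\fgl(V_i)$ of $\fg$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
By Lemma \ref{lem:local}(1), the graded $B$-module $L$ has rank $\dim E$. Let $B_+$ be the ideal generated by the variables. The center of $\fg[t]$ acts on $L$ by elements of $B$. So $L/B_+L$ is generated by the class of $v$ under $\bigoplus_i\fsl(V_i)[t]$. This class satisfies the defining relations of the local Weyl modules, and we obtain a surjection
\begin{equation}\label{eq:fibre}
\bigotimes_iW([\lambda]_i)\to L/B_+L.
\end{equation}
As a weight of $\fsl(V_i)$, $[\lambda]_i$ is a sum with one term $\omega_a$ for each column of type $i-1$ and length $a$, and one term $\omega_{n_i-a}$ for each column of type $i$ and length $a$. By \eqref{eq:CL}, the left side of \eqref{eq:fibre} has dimension $\dim E$.

By the graded Nakayama lemma, $L$ is generated by $\dim E$ homogeneous elements of $U(\fg[t])v$. They must form a basis, and \eqref{eq:fibre} is an isomorphism. The basis vectors are fixed by $\fS_\lambda$, so they are also a basis of $L^\fS$ over $B^\fS$. The Hilbert series of $B^\fS$ is $1/(q)_\lambda$, which gives the character.

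Finally, $\fh[t]$ acts on $v$ through $\chi_\lambda$ followed by the substitution $t_{i,l,s}\mapsto z_{i,s}$. Set $p_k^{i,r_i+1}=0$. The substitution takes $p_k^{i,l}-p_k^{i,l+1}$ to the $k$-th power sum of the variables of the columns of type $i$ and length $l$. These power sums generate $B^\fS$. Thus $U(\fh[t])v=B^\fS v$, and $L^\fS=U(\fg[t])v$.
\end{proof}

A free $B$-module is the intersection of its localizations at the primes of height one. So Lemmas \ref{lem:free} and \ref{lem:local} give the following criterion.

\begin{cor}\label{cor:criterion}
Let $F\in E\otimes B$. Suppose that for all $c\neq c'$ and all $\mathbf j$, the $(c,c',\mathbf j)$-component of $F$ is divisible by $(z_c-z_{c'})^{|\mathbf j|}$. Then $F\in L$.
\end{cor}

\begin{proof}[Proof of Lemma \ref{lem:universal}]
We follow the usual treatment of global Weyl modules \cite{CP}. Let $\mathbb W$ be the graded $\fg[t]$-module generated by a vector $w_0$, with the relations
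$$
\fn_+[t]w_0=0,\qquad(\ker\chi_\lambda)w_0=0,\qquad f_\alpha^{\langle[\lambda],\alpha^\vee\rangle+1}w_0=0\quad(\alpha\text{ simple}).
$$
It is a sum of finite-dimensional $\fg$-modules. Both $w$ and $v$ satisfy these relations, so it suffices to show that the surjection $\mathbb W\to L^\fS$ is injective.

For $u\in U(\fh[t])$, the vector $uw_0$ satisfies the same relations as $w_0$. Hence $U(\fh[t])$ acts on $\mathbb W$ by module endomorphisms, and this action factors through $R_\lambda$. We use the following consequence of Garland's identities \cite{CP}. If $\alpha$ is simple and $m=\langle[\lambda],\alpha^\vee\rangle$, then $w_0$ is killed by every polynomial in the elements $\alpha^\vee t^k$, $k\geq1$, which vanishes on the power sums of $m$ variables.

Apply this to the first $r_i-1$ simple roots of $\fgl(V_{i+1})$. For $l<r_i$, the endomorphisms $p_k^{i,l}-p_k^{i,l+1}$ then satisfy the relations of the power sums of $\lambda^i_l-\lambda^i_{l+1}$ variables. For $l=r_i$ this holds already in $R_\lambda$. So the action of $R_\lambda$ on $\mathbb W$ factors through the substitution $R_\lambda\to B^\fS$, and $\mathbb W\to L^\fS$ is $B^\fS$-linear.

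The module $\mathbb W/B^\fS_+\mathbb W$ is a quotient of $\bigotimes_iW([\lambda]_i)$. Hence $\mathbb W$ is generated over $B^\fS$ by $\dim E$ elements. It maps onto a free module of rank $\dim E$, so the map is an isomorphism.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:proofkey}

Let $\lambda$ and $\varphi$ be as in Lemma \ref{lem:key}, and put $F=\ev_\lambda\varphi$. We verify the hypothesis of Corollary \ref{cor:criterion}. Fix distinct columns $c,c'$ of lengths $a,b$, and write $z=z_c$ and $w=z_{c'}$. Columns of the same type are handled by the vanishing of $\varphi$ on smaller shapes, and columns of different types by the relations in $I^+$.

\begin{lemma}\label{lem:same}
If $c$ and $c'$ have the same type, then the $(c,c',\mathbf j)$-component of $F$ is divisible by $(z-w)^{|\mathbf j|}$.
\end{lemma}

\begin{proof}
Let $i$ be the common type, and write $X=X_i$, $V=V_i$, $V'=V_{i+1}$, $j=j_i$ and $j'=j_{i+1}$. Then $|\mathbf j|=j+j'$, and we may assume that this is positive. Assume also that $a\geq b$, and put $d=a+b$.

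The maps $X(z)$ and $X(w)$ together define
$$
\Phi=\Lambda^d\big(X(z)\otimes E_{11}+X(w)\otimes E_{22}\big):\ \Lambda^d(V\otimes\CC^2)\to\Lambda^d(V'\otimes\CC^2).
$$
The subspace of $\fsl_2$-weight $2\alpha-d$ in $\Lambda^d(V\otimes\CC^2)$ is $\Lambda^\alpha V\otimes\Lambda^{d-\alpha}V$. The map $\Phi$ preserves weights, and on this subspace it is $\Lambda^\alpha X(z)\otimes\Lambda^{d-\alpha}X(w)$.

Let $\eta$ denote the action of $E_{12}\in\fsl_2$ on both exterior powers. For a parameter $s$,
$$
e^{s\eta}\,\Phi\,e^{-s\eta}=\Lambda^d\Big(X(z)\otimes E_{11}+X(w)\otimes E_{22}+s\big(X(w)-X(z)\big)\otimes E_{12}\Big).
$$
Comparing coefficients of $s^m$ gives
\begin{equation}\label{eq:ad}
(\ad\eta)^m\Phi\equiv0\pmod{(z-w)^m}.
\end{equation}

Let $f\in S$ be any coefficient of any entry of $\bigotimes_{c''\neq c,c'}M_{c''}(z_{c''})$, and put $\Psi=\varphi(f\Phi)$. This is a matrix of polynomials in $z,w$, and it also satisfies \eqref{eq:ad}. Its block of weight $a-b$ is the corresponding coefficient of $F$. Its blocks of weight $e$ with $|e|>a-b$ vanish. Indeed, they are coefficients of $\ev_\mu\varphi$, where $\mu$ is obtained from $\lambda$ by moving boxes from $c'$ to $c$, and such a $\mu$ precedes $\lambda$.

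Let $T_p$ be the irreducible $\fsl_2$-module of highest weight $p$. By skew Howe duality \cite{Ho},
$$\Lambda^d(V\otimes\CC^2)=\bigoplus_pY^{(p)}\otimes T_p,$$
where $Y^{(p)}$ is the Schur module of $V$ with two columns, of lengths $(d+p)/2$ and $(d-p)/2$. In weight $a-b$, the summand $Y_j$ is the one with $p=a-b+2j$. The same description applies to $V'$, with $p'=a-b+2j'$.

Take any matrix coefficient of $\Psi$ with respect to these two Schur modules. It is a map $\psi:T_p\to T_{p'}\otimes\CC[z,w]$ which preserves weights. Choose weight bases $(u_e)$ of $T_p$ and $(u'_e)$ of $T_{p'}$ such that $\eta u_e=u_{e+2}$ and $\eta u'_e=u'_{e+2}$, where vectors outside the range are zero. Write $\psi(u_e)=\psi_eu'_e$, with
\begin{equation}\label{eq:zeros}
\psi_e=0\qquad\text{for }|e|>a-b.
\end{equation}
We have to show that $\psi_{a-b}$ is divisible by $(z-w)^m$, where $m=j+j'$.

Let $e\equiv p\pmod2$ and $-p\leq e\leq p'-2m$. Then $u_e$ and $u'_{e+2m}$ are nonzero, and
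$$
\big((\ad\eta)^m\psi\big)(u_e)=\sum_{k=0}^m(-1)^k\binom mk\psi_{e+2k}\ u'_{e+2m}.
$$
By \eqref{eq:ad}, the sequence
$$\psi_{-p},\ \psi_{-p+2},\ \dots,\ \psi_{p'}$$
has vanishing $m$-th differences in the vector space $\CC[z,w]/(z-w)^m$. There it is therefore a polynomial in $e$ of degree less than $m$. By \eqref{eq:zeros}, its first $j$ terms and its last $j'$ terms are zero. A polynomial of degree less than $m$ with $m$ zeros vanishes, so $\psi_{a-b}\equiv0$ modulo $(z-w)^m$.
\end{proof}

\begin{lemma}\label{lem:different}
If $c$ and $c'$ have different types, then the $Y_{\mathbf j}$-component of $M_c(z)\otimes M_{c'}(w)$ is divisible by $(z-w)^{|\mathbf j|}$ over $A$.
\end{lemma}

\begin{proof}
If $E_c$ and $E_{c'}$ involve no common space $V_i$, then $|\mathbf j|=0$. So we may assume that $c$ has type $i$ and $c'$ has type $i+1$. Put $X=X_i$, $X'=X_{i+1}$, $j=j_{i+1}$ and $j'=j_i$; in this proof the prime does not denote a derivative. Then $|\mathbf j|=j+j'$, and $j'=0$ unless $\ell=2$.

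The factor of $E_c\otimes E_{c'}$ belonging to $V=V_{i+1}$ is $\Lambda^aV\otimes\Lambda^bV^*$. Here $a+b\leq\dim V$, because $\lambda$ is admissible. Its summand $Y_j$ is isomorphic to the highest summand of $\Lambda^{a-j}V\otimes\Lambda^{b-j}V^*$. The $j$-fold contraction
$$\Lambda^aV\otimes\Lambda^bV^*\to\Lambda^{a-j}V\otimes\Lambda^{b-j}V^*$$
has the highest weight vector in its image. To see this, wedge that vector with $j$ basis vectors whose indices it does not use, and with their duals. Hence the projection to $Y_j$ factors through the contraction. When $\ell=2$, the same holds at $V_i$ for $j'$.

So it suffices to treat the tensor obtained from $\Lambda^aX(z)\otimes\Lambda^bX'(w)$ by $j$ contractions at $V_{i+1}$ and $j'$ contractions at $V_i$. Expand the exterior powers inside tensor powers. Each entry of the contracted tensor is then a linear combination of products of factors of two kinds:
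\begin{itemize}
\item entries of alternating products of $k+1$ matrices $X(z)$, $X'(w)$, with $k\geq0$;
\item traces of alternating products of $k$ such matrices, with $k\geq2$ even.
\end{itemize}
In both cases $k$ is the number of contractions used, and these numbers add up to $j+j'$ in each product. Traces occur only when $\ell=2$. We show that each factor is divisible by $(z-w)^k$.

Give each matrix in the factor its own variable. Over $A$, the resulting series vanishes whenever the variables of two neighboring matrices are equal, where neighbors in a trace are taken cyclically. Except for a trace with $k=2$, these conditions define $k$ distinct hyperplanes. Each homogeneous part of the series is a polynomial with coefficients in the vector space $A$, so it is divisible by the product of the $k$ linear forms. Specializing the variables back to $z$ and $w$ gives divisibility by $(z-w)^k$.

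The remaining factor is $\tr(X_1(w)X_0(z))$, up to exchanging $z$ and $w$. It vanishes at $z=w$, and its $z$-derivative there is $\theta(w)$, which is zero in $A$. So it is divisible by $(z-w)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The functional $\varphi$ factors through $A$. By Lemmas \ref{lem:same} and \ref{lem:different}, $F$ satisfies the hypothesis of Corollary \ref{cor:criterion}, so $F\in L_\lambda$. It is fixed by $\fS_\lambda$, as is every value of $\ev_\lambda$. Hence $F\in L_\lambda^\fS$.
\end{proof}

\end{document}
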